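\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\e}{\epsilon}
\newcommand{\tn}{\mathsf{T}_n}
\newcommand{\cvloi}{\xrightarrow[n\to\infty]{(d)}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{A second moment proof of the limit law\\ for fires on recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Bertoin's fire dynamics, the edges of a tree are examined in random order, and each one is either ignited, with probability $p_n$, or made fireproof. Marzouk proved that on a random recursive tree with $n$ vertices, when $\ln n/n\ll p_n\ll1$, the number of fireproof vertices multiplied by $p_n/\ln(1/p_n)$ converges to an exponential law. We give a short proof which needs only the first two moments of the subtree sizes and the inequalities of Markov and Chebyshev. We then recover the critical and supercritical limits by equally elementary means.
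\end{abstract}

\section{Introduction}

Fix a tree with $n$ vertices and a number $p_n\in[0,1]$. All edges start out flammable and are examined one at a time in a uniform random order. An edge which has already burnt is skipped. Any other edge is made fireproof with probability $1-p_n$ and is ignited with probability $p_n$, in which case the whole connected component of flammable edges containing it burns at once. In the end, a vertex is \emph{burnt} if it is incident to a burnt edge, and \emph{fireproof} otherwise. The burnt subtrees are the components formed by the burnt edges, and the fireproof subtrees are the components induced by the fireproof vertices.

This model is due to Bertoin \cite{BFires}, who studied it on Cayley trees. Marzouk \cite{M} treated the \emph{random recursive tree} $\tn$. This is the tree on $[n]=\{1,\dots,n\}$, rooted at $1$, in which each vertex $v\ge2$ independently chooses a uniform parent in $[v-1]$. Let $I_n$ be the number of fireproof vertices of $\tn$. Marzouk showed that $I_n/n$ undergoes a phase transition when $p_n$ is of order $\ln n/n$, and found the exact behavior of $I_n$ in the subcritical regime, where most of the tree burns. Our aim is a simple proof of this last result, \cite[Theorem~1]{M}. We write $\e_c$ for an exponential random variable with rate $c$, and set $\e_0=\infty$.

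\begin{thm}\label{thm:main}
If $p_n\to0$ and $np_n/\ln n\to\infty$, then
\[
\frac{p_n}{\ln(1/p_n)}\,I_n\cvloi\e_1 .
\]
More precisely, if $\sigma_n$ edges are made fireproof before the first fire, then $I_n/(\sigma_n\ln(1/p_n))\to1$ in probability.
\end{thm}

The proof in \cite{M} encodes the dynamics by the cut-tree of $\tn$. It then combines the splitting property of recursive trees, the coupling of Iksanov and M\"ohle \cite{IM} with a heavy-tailed random walk, several limit theorems for that walk, and a bound on the depths of cut-trees adapted from \cite{BCut}.

We use none of these, and instead sort the edges by their labels. The subtree rooted at $v$ has mean size $n/v$, and the sizes of distinct subtrees are \emph{uncorrelated}. The $\sigma_n\approx1/p_n$ edges made fireproof before the first fire have uniform labels, the smallest of which is of order $np_n$. The subtrees below them therefore have total size about
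\[
\frac{\sigma_n}{n}\sum_{np_n<v\le n}\frac nv\approx\sigma_n\ln(1/p_n).
\]
The first fire burns everything else. A single sum of second moments controls both the fluctuations of this total and the damage done by all later fires.

The same moment estimates also give the rest of the phase transition and the connectivity result of \cite{M} (Theorems~4 and~2 there). Let $b_{n,1}\ge b_{n,2}\ge\cdots$ be the sizes of the burnt subtrees, completed by zeros.

\begin{thm}\label{thm:crit}
Suppose that $np_n/\ln n\to c\in[0,\infty)$.
\begin{enumerate}
\item In $\ell^1$, we have $n^{-1}(I_n,b_{n,1},b_{n,2},\dots)\cvloi(\e_c\wedge1,\,1-(\e_c\wedge1),\,0,0,\dots)$.
\item The probability that the root and an independent uniform vertex lie in the same fireproof subtree tends to $\ex^{-c}$.
\end{enumerate}
\end{thm}

We do not revisit the finer description of the successive burnt subtrees in \cite[Theorem~3]{M}.

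Several ingredients come from earlier work on cutting and percolation. Bertoin \cite[Section~3]{BFluct} approximated the number of vertices disconnected from the root of a regular tree by the sum of the sizes of the subtrees below the removed edges. This is the closest precedent that we know for our argument; a related linearization appears in Janson \cite{JBin}. For recursive trees, \cite{BFluct} also separates edges according to their labels, but relies on the coupling of \cite{IM}. The moments in Lemma~\ref{lem:moments} are standard P\'olya urn computations, for which we claim no novelty. The ideas borrowed for Theorem~\ref{thm:crit} are credited in Section~\ref{sec:crit}. All these ingredients are proved below in the form in which we use them.

Section~\ref{sec:prelim} sets up the dynamics and computes the moments. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:crit}, which is not needed for that proof, is devoted to Theorem~\ref{thm:crit}.

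\section{Subtrees and fires}\label{sec:prelim}

\subsection{Construction of the dynamics}

We write $p=p_n$, and we give the label $v\in\{2,\dots,n\}$ to the edge joining $v$ to its parent. Take a uniform ordering $(\pi_1,\dots,\pi_{n-1})$ of these labels and i.i.d.\ Bernoulli variables $(\beta_i)_{i\ge1}$ with parameter $p$, such that the tree, the ordering and the $\beta_i$ are independent. Call the edge $\pi_i$ a \emph{spark} if $\beta_i=1$. At step $i$, unless it has already burnt, $\pi_i$ is ignited if it is a spark and is made fireproof if it is not.

Let $\sigma=\min\{i:\beta_i=1\}-1$. Then $\sigma_n=\sigma\wedge(n-1)$, and since $\P(\sigma\ge m)=(1-p)^m$,
\begin{equation}\label{eq:geom}
p\,\sigma\cvloi\e_1\qquad\text{when }p\to0 .
\end{equation}

\subsection{Subtree sizes in a random recursive tree}

Let $T(v)$ be the subtree formed by $v$ and its descendants, let $D_v$ be its number of vertices, and let $h(v)$ be the distance from $v$ to the root.

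\begin{lem}\label{lem:moments}
For every $v\in[n]$:
\begin{enumerate}
\item $\E[D_v]=n/v$, and $\Cov(D_u,D_v)=0$ for all $u\ne v$;
\item $\E[D_v^2]\le2n^2/v^2$;
\item $h(v)$ is independent of $D_v$, and $\E[h(v)]=\sum_{u<v}1/u\le1+\ln n$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $u\in[n]$. Deleting the edges $2,\dots,u$ leaves $u$ trees, rooted at $1,\dots,u$, the last of which is $T(u)$. Apply a fixed permutation of $[u]$ to the parents of all the vertices $w>u$ whose parent lies in $[u]$. This preserves the law of $\tn$, permutes the sizes of the $u$ trees, and leaves $T(v)$ unchanged for every $v>u$. The $u$ sizes add up to $n$, so $\E[D_u]=n/u$ and $\E[D_u\mid D_v]=n/u$ for $v>u$. This proves (i).

By the same symmetry, each $v>u$ lies in $T(u)$ with probability $1/u$, which gives the value of $\E[h(v)]$. Moreover, $h(v)$ depends only on the parents of $2,\dots,v$, and $D_v$ only on those of $v+1,\dots,n$. This proves (iii).

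For (ii), add the vertices in increasing order. If there are $k\ge v$ vertices and $T(v)$ has size $d$, then the next vertex increases $d(d+1)$ by $2(d+1)$ with probability $d/k$. The mean of $d(d+1)$ is thus multiplied by $(k+2)/k$. It equals $2$ when $k=v$, so
\[
\E[D_v(D_v+1)]=\frac{2n(n+1)}{v(v+1)}\le\frac{2n^2}{v^2}.\qedhere
\]
\end{proof}

\section{Density of fireproof vertices}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ell=\ln(1/p)$ and fix $0<a<b$. We show that, conditionally on $\sigma=m$,
\begin{equation}\label{eq:goal}
\frac{I_n}{m\ell}\longrightarrow1\quad\text{in probability, uniformly for }a\le pm\le b .
\end{equation}
Both assertions of the theorem then follow from \eqref{eq:geom} by letting $a\to0$ and $b\to\infty$.

From now on we condition on $\sigma=m$, and all estimates are uniform in $m$ in this range. Note that $m=o(n)$. The conditioning does not affect the joint law of the tree, the ordering and $(\beta_i)_{i\ge m+2}$. Call the edges $\pi_1,\dots,\pi_m$ \emph{early}; they are all made fireproof. Let $\eta_v$ be the indicator that the edge $v$ is early. The $\eta_v$ are independent of the tree, and
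\[
\E[\eta_v]=q:=\frac m{n-1},\qquad \E[\eta_u\eta_v]=\frac{m(m-1)}{(n-1)(n-2)}\le q^2\quad(u\ne v).
\]
Choose the cutoff $K=\lfloor np/\sqrt\ell\rfloor$. We have $\ell\to\infty$, $\ell\le\ln n\ll np$ and $q=O(1/(np))$. Hence $K\to\infty$ and
\begin{equation}\label{eq:scales}
q\ln n\to0,\qquad qK\to0,\qquad \ln(n/K)\sim\ell .
\end{equation}
By Lemma~\ref{lem:moments}(ii),
\begin{equation}\label{eq:V}
V:=q\sum_{v>K}\E[D_v^2]\le\frac{2qn^2}K=O\big(m^2\sqrt\ell\,\big).
\end{equation}
We shall compare $I_n$ with
\[
W=\sum_{v>K}\eta_vD_v .
\]

\medskip\noindent\textsc{Step 1: $W$ is concentrated.}
By Lemma~\ref{lem:moments}(i) and \eqref{eq:scales},
\[
\E[W]=qn\sum_{K<v\le n}\frac1v\sim m\ell,
\]
and for $u\ne v$,
\[
\Cov(\eta_uD_u,\eta_vD_v)=\big(\E[\eta_u\eta_v]-q^2\big)\,\E[D_u]\,\E[D_v]\le0 .
\]
Thus $\Var(W)\le V=o(m^2\ell^2)$, and $W/(m\ell)\to1$ in probability by Chebyshev's inequality.

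\medskip\noindent\textsc{Step 2: the first fire.}
Let $G$ be the event that every early edge has label larger than $K$, and that no early edge lies on the path from the first spark $\pi_{m+1}$ to the root. Given the tree and $\pi_{m+1}$, each other edge is early with probability $m/(n-2)$. So by Lemma~\ref{lem:moments}(iii) and \eqref{eq:scales},
\[
\P(G^c)\le qK+\frac m{n-2}\,(1+\ln n)\longrightarrow0 .
\]
On $G$, the first fire reaches the root, and therefore burns every vertex outside the subtrees $T(v)$ with $v$ early. Hence $I_n\le W$ on $G$.

\medskip\noindent\textsc{Step 3: overlaps and later fires.}
Let $A_v$ be the number of early edges other than $v$ on the path from $v$ to the root. Let $B_v$ be the number of sparks $\pi_i$ with $i\ge m+2$ among the edges of $T(v)$. Consider the subtrees $T(v)$ such that $v$ is early and $A_v=B_v=0$. They are disjoint, because $A_v=0$. On $G$, each of them contains no spark and is attached to the rest of the tree by a fireproof edge, so all its vertices are fireproof. Hence, on $G$,
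\[
I_n\ge W-W',\qquad\text{where}\quad W'=\sum_{v>K}\eta_vD_v(A_v+B_v).
\]
Now $\E[\eta_vA_v\mid\tn]\le q^2h(v)$ and $\E[\eta_vB_v\mid\tn]\le qpD_v$. By Lemma~\ref{lem:moments}(iii), \eqref{eq:scales} and \eqref{eq:V},
\[
\E[W']\le q(1+\ln n)\,\E[W]+pV=o(m\ell)+O\big(m\sqrt\ell\,\big)=o(m\ell).
\]
So $W'/(m\ell)\to0$ in probability by Markov's inequality. Since $W-W'\le I_n\le W$ on $G$, this proves \eqref{eq:goal}.
\end{proof}

\section{The critical regime and connectivity of the fireproof forest}\label{sec:crit}

Let $C_i$ be the component containing the edge $\pi_i$ after the edges $\pi_1,\dots,\pi_{i-1}$ have been deleted from $\tn$. We call $C_i$ a \emph{block}, and say that it is \emph{lit} if $\beta_i=1$. The blocks do not depend on the $\beta_i$. The next lemma is the description of the dynamics used in \cite{BFires,M}.

\begin{lem}\label{lem:blocks}
The burnt subtrees are the lit blocks which are maximal for inclusion.
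\end{lem}

\begin{proof}
For $j<i$, the block $C_i$ is either contained in $C_j$ or disjoint from it. We check by induction that after step $i$, the burnt edges are those of the lit blocks $C_j$ with $j\le i$. If $C_i$ lies in an earlier lit block, then step $i$ is skipped. Otherwise all the edges of $C_i$ are still flammable. An edge $\pi_j$ with exactly one endpoint in $C_i$ satisfies $j<i$ and $C_j\supset C_i$. So $C_j$ is neither lit nor contained in an earlier lit block, and $\pi_j$ was made fireproof. A spark at $\pi_i$ therefore burns exactly $C_i$.
\end{proof}

Following Janson \cite{JRec}, call $i$ a \emph{record} if $C_i$ contains the root. Let $\zeta_m$ be the number of records $i\le m$, and let $\zeta=\zeta_{n-1}$. Let $R_m$ be the size of the root component after $\pi_1,\dots,\pi_m$ have been deleted. Finally, let $X$ be an independent uniform vertex, and let $\zeta^*$ be the number of blocks containing a vertex of the path from $1$ to $X$. Thus $\zeta_m\le\zeta\le\zeta^*$.

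In the following lemma, the argument for (i) is Bertoin's \cite{BGiant} and the argument for (ii) is Berzunza's \cite[Section~2]{Ber}. Part (iii) plays the role of Berzunza's hypothesis $(H')$ on inverse distances.

\begin{lem}\label{lem:records}
Put $r=n/\ln n$, fix $s\ge0$ and let $m=\lfloor sr\rfloor$. As $n\to\infty$:
\begin{enumerate}
\item $R_m/n\to\ex^{-s}$ in $L^2$;
\item $\zeta_m/r\to1-\ex^{-s}$ in $L^1$;
\item $\E[\zeta^*]\le(1+o(1))\,r$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the classical fact (see Devroye \cite{D}) that for fixed $v$, the events $\{v\in T(u)\}$, $u<v$, are independent with probabilities $1/u$. To see this, reveal them for $u=v-1,v-2,\dots,1$. When $u$ is reached, the last vertex found on the path from $v$ to the root has a conditionally uniform parent in $[u]$.

(i) We get $\Var(h(v))\le\E[h(v)]=\ln v+O(1)$, so $h(X)/\ln n\to1$ in probability. Let $Y$ be a second independent uniform vertex. The mean number of edges common to the paths from $X$ and from $Y$ to the root is $n^{-2}\sum_{w\ge2}\E[D_w^2]\le2$. The union of these paths thus has $(2+o(1))\ln n$ edges, in probability. A given set of $k$ edges avoids $\pi_1,\dots,\pi_m$ with probability $\prod_{i=1}^k(1-m/(n-i))$, which tends to $\ex^{-\alpha s}$ when $k/\ln n\to\alpha$. Hence $\E[R_m/n]\to\ex^{-s}$ and $\E[(R_m/n)^2]\to\ex^{-2s}$.

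(ii) Given the tree and $\pi_1,\dots,\pi_j$, the index $j+1$ is a record with probability $(R_j-1)/(n-1-j)$. So $\zeta_m$ differs from $\sum_{j<m}(R_j-1)/(n-1-j)$ by a sum of $m$ martingale differences bounded by $1$, whose second moment is at most $m=o(r^2)$. By (i) and bounded convergence,
\[
\frac1r\sum_{j<m}\frac{R_j-1}{n-1-j}\longrightarrow\int_0^s\ex^{-t}\,\mathrm{d}t\qquad\text{in }L^1 .
\]

(iii) Let $L=\lceil(\ln n)^2\rceil$. Set aside the edges $v\le n/L$, as well as those for which $v$ and $X$ lie in a common subtree $T(w)$ with $w>L$. The mean number of edges set aside is at most
\[
\frac nL+\frac1n\sum_{w>L}\E[D_w^2]\le\frac{3n}L=o(r).
\]
For $v>n/L$, let $k_v$ be the number of edges with label larger than $L$ on the path from $v$ to the root. For large $n$ they include $v$ itself. If $v$ has not been set aside, its block can meet the path from $1$ to $X$ only if it contains all these $k_v$ edges, that is, only if $v$ is examined first among them. Given the tree and $X$, this has probability $1/k_v$. By the independence recalled above,
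\[
\E\Big[\frac1{k_v}\Big]=\int_0^1\E\big[(1-t)^{k_v-1}\big]\,\mathrm{d}t=\int_0^1\prod_{L<u<v}\Big(1-\frac tu\Big)\,\mathrm{d}t\le\Big(\sum_{L<u<v}\frac1u\Big)^{-1}\le\frac{1+o(1)}{\ln n},
\]
uniformly for $v>n/L$. Summing over $v$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Here $pr\to c$. By Lemma~\ref{lem:records}, $\limsup_n\E[\zeta^*-\zeta_{\lfloor sr\rfloor}]/r\le\ex^{-s}$ for every $s$. Letting $s\to\infty$, we obtain
\[
\zeta/r\to1\quad\text{in probability},\qquad\E[\zeta^*-\zeta]=o(r).
\]
Let $F$ be the event that some lit block meets the path from $1$ to $X$ without containing the root. Then $\P(F)\le p\,\E[\zeta^*-\zeta]\to0$.

By Lemma~\ref{lem:blocks}, outside $F$, all the vertices of this path are fireproof if and only if no block containing the root is lit. The latter event has probability $\E[(1-p)^\zeta]\to\ex^{-c}$. This proves (ii).

For (i), let $J$ be the first record with $\beta_J=1$, with $J=\infty$ if there is none. By Lemma~\ref{lem:blocks}, the burnt subtree containing the root has size $B=R_{J-1}$; we set $B=0$ when $J=\infty$. Outside $F$, the vertex $X$ can be burnt only if it lies in this subtree. The other burnt subtrees therefore have total size $n-I_n-B$, with
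\[
\E[n-I_n-B]\le n\,\P(F)=o(n).
\]
It remains to show that $B/n$ converges in distribution to $1-(\e_c\wedge1)$. Define $S\in(0,\infty]$ by $\ex^{-S}=1-(\e_c\wedge1)$. For every $s\ge0$, Lemma~\ref{lem:records}(ii) gives
\[
\P(J>sr)=\E\big[(1-p)^{\zeta_{\lfloor sr\rfloor}}\big]\longrightarrow\exp\big(-c(1-\ex^{-s})\big)=\P(S>s),
\]
so $J/r$ converges in distribution to $S$ in $[0,\infty]$. The sequence $(R_j)$ is non-increasing and non-negative, and $s\mapsto\ex^{-s}$ is continuous and vanishes at infinity. Applying Lemma~\ref{lem:records}(i) on a finite grid thus yields $\max_j|R_j/n-\ex^{-j/r}|\to0$ in probability. Hence $B/n-\ex^{-J/r}\to0$ in probability, and $B/n$ converges in distribution to $\ex^{-S}$.
\end{proof}

\begin{rem}
If $np_n/\ln n\to\infty$, then $I_n/n\to0$ in probability, even when $p_n$ does not tend to $0$. Indeed, by Lemma~\ref{lem:blocks}, adding sparks can only decrease $I_n$. We may therefore replace $p_n$ by $p_n\wedge n^{-1/2}$ and apply Theorem~\ref{thm:main}, since then $\ln(1/p_n)/p_n=o(n)$. With Theorem~\ref{thm:crit}, this covers all three regimes of the phase transition.
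\end{rem}

\end{document}
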